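\documentclass[10pt, conference]{IEEEtran}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{Deterministic identification against a dishonest sender and the commitment capacity of channels with continuous input}
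\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\pagestyle{plain}

\begin{abstract}
A deterministic identification (DI) code is binding if no channel input, code word or not, is accepted as two different messages. Binding codes yield string commitment, and with continuous inputs both tasks can support messages of length of order $n\log n$. We determine both capacities in this scale for every memoryless channel whose image has finite Minkowski dimension in the Hellinger metric, in particular for every channel with finite output. They coincide, and equal half of a \emph{convex dimension}, which measures how many inputs are needed to imitate all the others by mixing. For finite outputs this is the exponent of best approximation of the convex hull of the channel image by inscribed polytopes. The converse is strong and allows arbitrary interaction, while the optimal protocol uses none. The Bernoulli, Poisson and Laplace channels all have Minkowski dimension one, but their capacities are $0$, $\frac14$ and $\frac13$. We also find the rate-reliability tradeoff at leading order for small exponents, and extend the capacity formula to classical-quantum channels.
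\end{abstract}

\section{Introduction}
In identification \cite{AD}, the receiver picks a message and asks only whether it is the one that was sent. If the encoder is deterministic, the number $N$ of messages is exponential in the block length $n$ for discrete memoryless channels (DMCs) \cite{AC,SPBD}. Continuous inputs allow the faster, \emph{linearithmic}, growth $\log N\sim Rn\log n$.

For channels with finite output, Colomer, Deppe, Boche and Winter placed the best rate $R$ between $d_M/4$ and $d_M/2$, where $d_M$ is the Minkowski dimension of the channel image in the Hellinger metric \cite{CDBW:dim}. They then attained the upper bound $\frac12$ for the Gaussian channel \cite{CDBW:Gauss} (see also \cite{HB}). In \cite{CDBW:Bern} they did so for the Bernoulli channel and, by reduction to it, for the Poisson channel and many others with $d_M=1$.

These results trust the sender to transmit a code word. A dishonest sender may instead look for an input that passes the tests of two messages. Codes that exclude this were introduced in \cite{CDBW:BC}. We use the following quantitative form.

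\begin{definition}\label{def:binding}
A \emph{binding} $(n,N,\lambda_1,\lambda_2)$ \emph{DI code} for a channel $W:\cX\to\cY$ consists of words $u_i\in\cX^n$ and sets $\cD_i\subset\cY^n$, $i\in[N]$, such that
\begin{enumerate}
\item $W_{u_i}(\cD_i)\ge1-\lambda_1$ for every $i$;
\item for every $z^n\in\cX^n$, at most one $i$ has $W_{z^n}(\cD_i)>\lambda_2$.
\end{enumerate}
\end{definition}

If $\lambda_1+\lambda_2<1$, such a code is a DI code in the usual sense. The stronger property is what one needs for \emph{commitment}, in which Alice deposits a message that Bob cannot read and that she cannot later change.

Winter, Nascimento and Imai found the commitment capacity of DMCs. It is $\max H(X|Y)$, after deleting the inputs that can be imitated by mixing others \cite{WNI}. For the Gaussian channel the capacity in the linear scale is infinite \cite{NBSI}, and linear rates for continuous inputs were also studied in \cite{Hayashi}. The closest earlier work is \cite{CDBW:BC}. It obtains linearithmic commitment rates over the Gaussian channel from DI codes: $\frac12$ if Alice sends only code words, and $\frac14$ if she is fully dishonest. These are lower bounds, for one channel. They raise three questions. Is $n\log n$ the true scale for channels with continuous input? Must dishonesty cost a factor of two? Which property of a channel decides its capacity?

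We answer these questions for every channel of finite Minkowski dimension. Let $V(\epsilon)$ be the number of inputs needed to imitate every input by mixing, up to Hellinger distance $\epsilon$, where inputs may be counted fractionally (Definition~\ref{def:V}). Define the lower \emph{convex dimension}
\begin{equation}\label{eq:dC}
\underline d_C(W):=\liminf_{\epsilon\to0}\frac{\log V(\epsilon)}{\log(1/\epsilon)}.
\end{equation}
Our main result, Theorem~\ref{thm:main}, is that the linearithmic capacities for binding DI and for commitment are
\begin{equation}\label{eq:main}
\dot C_{\rm bDI}(W)=\dot C_{\rm BC}(W)=\tfrac12\,\underline d_C(W).
\end{equation}
The converse holds for non-vanishing errors and for protocols with arbitrary two-way noiseless communication. The rate is attained by a protocol in which Bob never speaks.

For finite outputs, $\underline d_C$ is a classical quantity of convex geometry. It is the growth exponent of the number of vertices of an inscribed polytope that approximates the convex hull of the channel image \cite{SW}. Table~\ref{tab:examples} shows that the price of dishonesty depends on the channel. In particular the Bernoulli channel, on which the optimal DI codes of \cite{CDBW:Bern} rest, has capacity zero.

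\begin{table}[t]
\caption{Capacities for a bounded interval of inputs}\label{tab:examples}
\centering
\begin{tabular}{lccc}
\hline
Channel & $d_M$ & $d_C$ & $\dot C_{\rm bDI}=\dot C_{\rm BC}$\\
\hline
Bernoulli & $1$ & $0$ & $0$\\
Poisson, or Gaussian noise & $1$ & $1/2$ & $1/4$\\
Laplace noise & $1$ & $2/3$ & $1/3$\\
Uniform noise & $2$ & $2$ & $1$\\
\hline
\end{tabular}
\end{table}

Sections~\ref{sec:model} and~\ref{sec:prelim} give the model and the tools. The codes are built in Section~\ref{sec:code}, and Section~\ref{sec:converse} proves the converse and Equation~\eqref{eq:main}. Section~\ref{sec:examples} evaluates the formula and extends it to quantum outputs. Section~\ref{sec:RR} treats the speed at which errors vanish, and Section~\ref{sec:conclusions} concludes.

\section{Channel model}\label{sec:model}
A channel is a Markov kernel $x\mapsto W_x$ from a measurable space $\cX$ to a standard Borel space $\cY$, and $W_{x^n}=W_{x_1}\otimes\dots\otimes W_{x_n}$. We write $P(f)=\int f\,dP$, and $WT=\sum_zT(z)W_z$ for a finitely supported distribution $T$ on $\cX$. The symbol $\log$ is to base $2$, while $\ln$ and $\exp$ are to base $e$. The fidelity and the Hellinger distance are
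\[
F(P,Q)=\int\sqrt{dP\,dQ},\qquad h(P,Q)=\sqrt{1-F(P,Q)}.
\]
We use $F$ also for finite measures that are not normalised.

An $\epsilon$-net is a set $\cN\subset\cX$ such that every $W_x$ is within distance $\epsilon$ of some $W_z$, $z\in\cN$. Let $\Gamma(\epsilon)$ be the least size of an $\epsilon$-net. We call $W$ \emph{finite-dimensional} if, for some constant $D$,
\begin{equation}\label{eq:finite_dim}
\Gamma(\epsilon)\le(2/\epsilon)^D\quad\text{for all }0<\epsilon\le1.
\end{equation}
This says that the upper Minkowski dimension of the image is finite, and we assume it throughout. It holds whenever $\cY$ is finite. It also holds whenever $\cX$ is a bounded subset of $\RR^k$ and $x\mapsto W_x$ is H\"older continuous for $h$.

\begin{definition}\label{def:V}
The \emph{convex covering number} $V(\epsilon)$ is the infimum of $\sum_zv(z)$ over finitely supported $v:\cX\to[0,\infty)$ with the following property: for every $x\in\cX$ there is a probability distribution $T_x\le v$ with $h(W_x,WT_x)\le\epsilon$.
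\end{definition}

If $v$ is the indicator of a set $S$, the property says that every output is $\epsilon$-close to the convex hull of $W(S)$. Thus $1\le V(\epsilon)\le\Gamma(\epsilon)$. We define $\underline d_C$ by Equation~\eqref{eq:dC} and $\overline d_C$ by the corresponding upper limit, and write $d_C$ when they agree.

Our commitment model follows \cite{WNI,CDBW:BC}. Alice holds $m\in[K]$, and both parties have private randomness. In the commit phase Alice uses $W$ $n$ times. Before, between and after these uses, the parties exchange noiseless messages in any finite number of rounds. These messages form the transcript $\tau$. Bob's view $\sB$ consists of his randomness, the channel outputs and $\tau$. To reveal, Alice sends $m$ and an opening string, and Bob accepts or rejects as a function of these and $\sB$.

\begin{definition}\label{def:BC}
Such a protocol is an $(n,K,\lambda_1,\lambda_2,\eta)$ \emph{commitment} if it has the following properties.
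\begin{enumerate}
\item \emph{Sound:} with honest parties, every $m$ is accepted with probability at least $1-\lambda_1$.
\item \emph{Binding:} suppose Alice follows any strategy and then computes from her view two messages with openings. The probability that the messages differ and that an honest Bob would accept both is at most $\lambda_2$.
\item \emph{Concealing:} for any strategy of Bob, his views of honest commitments to any two messages are within total variation distance $\eta$.
\end{enumerate}
\end{definition}

Note that the cheating Alice chooses the two messages herself. Let $N^*(n,\lambda_1,\lambda_2)$ and $K^*(n,\lambda_1,\lambda_2,\eta)$ be the largest sizes in Definitions~\ref{def:binding} and~\ref{def:BC}. Then
\[
\dot C_{\rm bDI}(W):=\inf_{\lambda_1,\lambda_2>0}\liminf_{n\to\infty}\frac{\log N^*}{n\log n},
\]
and $\dot C_{\rm BC}(W)$ is defined in the same way from $K^*$, with the infimum also over $\eta>0$.

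\section{Preliminaries and strategy intuition}\label{sec:prelim}
We use three standard facts, valid also for quantum states \cite{Watrous}.

\smallskip\noindent
(F1) The function $h$ is a metric, $h^2$ is jointly convex, and $h^2\le\TV\le\sqrt{1-F^2}\le\sqrt2\,h$.

\smallskip\noindent
(F2) The fidelity is multiplicative on products and does not decrease under processing. Hence if $F(P_0,P_1)\ge s$ and $P_0(\cG^c)\le\beta$, then $P_1(\cG)\ge\alpha(s,\beta)$, where
\[
\alpha(s,\beta):=\max\left\{1-\beta-\sqrt{1-s^2},\ \big(s-\sqrt\beta\big)_+^2\right\}.
\]
The first bound follows from (F1). The second follows from $F(P_0,P_1)\le\sqrt{P_1(\cG)}+\sqrt{P_0(\cG^c)}$.

\smallskip\noindent
(F3) For finite measures \cite{Alberti},
\[
F(P,Q)=\inf_w\tfrac12\big[P(1/w)+Q(w)\big],
\]
where $w$ ranges over measurable functions bounded above and below by positive constants.

\smallskip
To see why mixing matters, consider a smooth one-parameter channel. Moving an input from $x$ to $x+r$ changes the output by about $r$. Over $n$ uses this is noticed once $r\gg n^{-1/2}$, which is the resolution of DI. Sending $x+r$ or $x-r$ at random changes the output by at most about $r^2$, so it goes unnoticed until $r\approx n^{-1/4}$. A cheating Alice can therefore round her inputs at random to a coarse grid, and she is bound only to the rounded word. The converse formalises this for general channels.

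For achievability we must turn the failure of all such roundings into tests. A letter may appear only once in a block, so Bob cannot check the statistics of each letter separately, as he does for a DMC. He adds up penalties over all positions instead. Alice must then be unable to offset a penalty in one position by a negative mean, or by a large variance, in another. The next definition rules out both.

\begin{definition}\label{def:score}
Fix a finite set $\cN\subset\cX$. A \emph{score} is a measurable $f:\cY\to[-1,1]$ with
\[
W_z(f^2)\le2W_z(f)\quad\text{for all }z\in\cN.
\]
Its \emph{penalty} is the function $\phi(z)=W_z(f)\ge0$ on $\cN$. A \emph{cap} is a sublevel set of a penalty.
\end{definition}

Scores form a convex set, and so do their penalties.

\begin{proposition}\label{prop:mgf}
If $f$ is a score with penalty $\phi$ and $z\in\cN$, then
\[
W_z(e^{f/4})\le1+\tfrac38\phi(z),\qquad W_z(e^{-f/4})\le1-\tfrac18\phi(z).
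\]
\end{proposition}
\begin{proof}
Apply $e^s\le1+s+s^2$ with $s=\pm f/4$, and use Definition~\ref{def:score}.
\end{proof}

\section{Optimal binding code construction}\label{sec:code}
We first show by duality that, if $V(\epsilon)$ is large, every input distribution gives small weight to some cap (Section~\ref{ssec:duality}). From this we obtain about $V(\epsilon)$ pairwise disjoint caps (Section~\ref{ssec:disjoint}). They serve as the alphabet of an error-correcting code (Section~\ref{ssec:error}), which then yields a commitment (Section~\ref{ssec:commit}).

\subsection{Primitive tests}\label{ssec:duality}
For a distribution $\nu$ on $\cN$ and a number $V\ge1$, put
\begin{align*}
\cK_\nu&:=\{WT:\ T\le V\nu\text{ a distribution on }\cN\},\\
\Delta_\nu&:=\max_{x\in\cN}h(W_x,\cK_\nu).
\end{align*}
Testing against a convex set by means of the Hellinger distance goes back to Le Cam and Birg\'e \cite{LeCam}. Here the test must in addition be safe against all inputs outside that set. We achieve this by starting from a farthest point and enlarging the convex set.

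\begin{lemma}\label{lem:duality}
Let $0<\theta\le\gamma\le\frac18$, and suppose that $\Delta_\nu>8\gamma^{3/2}/\theta$. Then there is a penalty $\phi$ with
\[
\min\phi\le\theta\quad\text{and}\quad\nu\{z:\phi(z)<\gamma\}<1/V.
\]
\end{lemma}
\begin{proof}
Let $x\in\cN$ attain $\Delta_\nu$. Let $\cM$ be the convex hull of $W(\cN)$ and the scaled set $(1+8\gamma)\cK_\nu$. It is a polytope of finite measures. We claim that
\begin{equation}\label{eq:claim}
F(W_x,Q)^2<1+4\theta\quad\text{for all }Q\in\cM.
\end{equation}
Suppose this fails for $Q=(1-a)Q_1+a(1+8\gamma)Q_2$, where $Q_1\in\operatorname{conv}W(\cN)$ and $Q_2\in\cK_\nu$. The normalised measure $\bar Q=Q/(1+8a\gamma)$ then satisfies
\[
(1+8a\gamma)F(W_x,\bar Q)^2\ge1+4\theta.
\]
Since $F(W_x,\bar Q)\le1$, this gives $a\ge\theta/(2\gamma)$. It also gives $F(W_x,\bar Q)\ge(1+8\gamma)^{-1/2}\ge1-4\gamma$, so $h(W_x,\bar Q)\le2\sqrt\gamma$.

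Now $\bar Q$ is a mixture of $Q_1$ and $Q_2$ with weight at least $a$ on $Q_2$. Every point of $W(\cN)$ is within $\Delta_\nu$ of the convex set $\cK_\nu$. Joint convexity therefore gives $h^2(\bar Q,\cK_\nu)\le(1-a)\Delta_\nu^2$. By the triangle inequality,
\[
\Delta_\nu\le2\sqrt\gamma+(1-a/2)\Delta_\nu.
\]
Hence $\Delta_\nu\le4\sqrt\gamma/a\le8\gamma^{3/2}/\theta$, a contradiction. This proves Equation~\eqref{eq:claim}.

The expression $W_x(1/w)+Q(w)$ in (F3) is convex in $w$. It is affine and continuous in $Q$, which ranges over the compact convex set $\cM$. By Fan's minimax theorem \cite{Fan} we may exchange $\max_Q$ and $\inf_w$. So there is a $w$ with
\[
\tfrac12\Big[W_x(1/w)+\max_{Q\in\cM}Q(w)\Big]<\sqrt{1+4\theta}.
\]
The product of the two terms in brackets is then below $1+4\theta$. After rescaling $w$,
\begin{equation}\label{eq:w}
\max_{Q\in\cM}Q(w)=1,\qquad W_x(1/w)\le1+4\theta.
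\end{equation}

Put $g=\sqrt{2w/(1+w)}$ and $f=1-g\in[-1,1]$. Since $g^2\le(1+w)/2$, we have $W_z(g^2)\le1$ for all $z\in\cN$. This is exactly the condition for $f$ to be a score. Next, $g^{-2}=(1+1/w)/2$, so $W_x(g^{-2})\le1+2\theta$. Jensen's inequality gives $W_x(g)\ge(1+2\theta)^{-1/2}\ge1-\theta$, that is, $\phi(x)\le\theta$.

Finally, let $S=\{z\in\cN:W_z(w)>1/(1+8\gamma)\}$. If $\nu(S)\ge1/V$, then $T=\nu(\cdot|S)\le V\nu$. The measure $(1+8\gamma)WT$ would then lie in $\cM$ and violate Equation~\eqref{eq:w}. Thus $\nu(S)<1/V$. For $z\notin S$,
\[
W_z(g)\le\sqrt{W_z(g^2)}\le\sqrt{1-\frac{4\gamma}{1+8\gamma}}\le1-\gamma.
\]
Hence $\{\phi<\gamma\}\subset S$.
\end{proof}

\subsection{From light caps to disjoint caps}\label{ssec:disjoint}
A set system can have a large fractional packing although every two of its sets meet, as the lines of a projective plane show. Caps behave better, because averaging two penalties produces a cap that is close to the intersection of theirs. In Euclidean space disjoint caps are found by volume arguments \cite{BL}. The following lemma uses only convexity.

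\begin{lemma}\label{lem:disjoint}
Let $\Phi$ be a convex set of non-negative functions on a finite set $\cN$. Let $V,\kappa\ge1$ and $\theta>0$, and let the integer $J\ge0$ and the number $\gamma$ satisfy
\[
2^{2^J}>2|\cN|,\qquad\gamma>\theta(2\kappa)^J.
\]
Suppose that for every distribution $\nu$ on $\cN$ some $\phi\in\Phi$ has $\min\phi\le\theta$ and $\nu\{\phi<\gamma\}\le1/V$. Then there are $t\ge\theta$ and $\phi_1,\dots,\phi_q\in\Phi$, with $q\ge V/2$, such that $\min\phi_a\le t$ for all $a$ and the sets $\{\phi_a\le\kappa t\}$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Put $t_j=\theta\kappa^j$ and $\gamma_j=2^{-j}\gamma$. We construct finitely supported distributions $\mu_j$ on $\{\phi\in\Phi:\min\phi\le t_j\}$ such that the load
\[
\ell_j:=\max_{z\in\cN}\mu_j\{\phi:\phi(z)<\gamma_j\}
\]
satisfies $V\ell_j/2\le2^{-2^j}$.

Only finitely many sets $\{\phi<\gamma\}$ occur. Applied to these sets, von Neumann's minimax theorem turns the hypothesis into a distribution $\mu_0$ with $\ell_0\le1/V$.

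Suppose $\mu_j$ is given. Say that $\phi$ and $\psi$ \emph{clash} if some $z$ has both $\phi(z)\le\kappa t_j$ and $\psi(z)\le\kappa t_j$. Every function in the support clashes with itself. Let $p$ be the probability that two independent samples of $\mu_j$ clash.

If $p\le2/V$, we use the weighted form of Tur\'an's theorem \cite{MS}. Give each $\phi$ an independent exponential clock of rate $\mu_j(\phi)$, and keep $\phi$ if its clock rings first among the functions that clash with it. No two distinct kept functions clash. By Jensen's inequality their expected number is
\[
\sum_\phi\frac{\mu_j(\phi)}{\mu_j\{\psi:\psi\text{ clashes with }\phi\}}\ge\frac1p\ge\frac V2.
\]
The lemma then holds with $t=t_j$, and we stop.

If $p>2/V$, let $\mu_{j+1}$ be the law of $(\phi+\psi)/2$ for two independent samples conditioned on a clash. This function has minimum at most $\kappa t_j=t_{j+1}$. By non-negativity, it is below $\gamma_{j+1}$ at $z$ only if both $\phi(z)<\gamma_j$ and $\psi(z)<\gamma_j$. Therefore $\ell_{j+1}\le\ell_j^2/p$, and
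\[
V\ell_{j+1}/2\le(V\ell_j/2)^2\le2^{-2^{j+1}}.
\]

It remains to see that the process stops before it produces $\mu_J$. Otherwise, since $t_J<\gamma_J$, every function in the support of $\mu_J$ is below $\gamma_J$ somewhere. Then $\ell_J\ge1/|\cN|$, so $2^{2^J}\le2|\cN|$, contrary to assumption.
\end{proof}

\subsection{Code book, decoding strategy and error analysis}\label{ssec:error}
For an error probability $\lambda$ at block length $n$, write
\begin{equation}\label{eq:E}
E:=\frac1n\ln\frac1\lambda,\qquad\Lambda:=\log\log\frac1E.
\end{equation}
As in \cite{CDBW:dim}, we combine a well-separated alphabet with an outer code of small relative Hamming distance.

\begin{theorem}\label{thm:code}
There are $c,E_0>0$, depending only on $D$, such that for all $n$ and $\lambda<\frac12$ with $E\le E_0$ there is a binding $(n,N,\lambda,\lambda)$ DI code with
\[
\frac1n\log N\ge\log V\big(2^{c\Lambda^2}\sqrt E\big)-c.
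\]
\end{theorem}
\begin{proof}
Let $\cN$ be an $E$-net with $|\cN|\le(2/E)^D$, and let $\pi(z)\in\cN$ be a net point within distance $E$ of $z$. Choose
\begin{gather*}
\delta=\frac1{\log(1/E)},\quad\kappa=\frac{48}\delta,\quad J=\lceil\log\log(4|\cN|)\rceil,\\
\theta=2E,\quad\gamma=2\theta(2\kappa)^J,\quad\epsilon=\frac{8\gamma^{3/2}}\theta+E.
\end{gather*}
Both $J$ and $\log\kappa$ are $O(\Lambda)$. Hence $\gamma\le2^{O(\Lambda^2)}E\le\frac18$ for small $E$, and $\epsilon\le2^{O(\Lambda^2)}\sqrt E$. If $V(\epsilon)<2$, a single message suffices. Otherwise set $V=V(\epsilon)/2$.

\emph{The alphabet.} Every distribution $\nu$ on $\cN$ has $\Delta_\nu>\epsilon-E$. If not, $v=V\nu$ would be feasible in Definition~\ref{def:V} with total weight below $V(\epsilon)$. So Lemmas~\ref{lem:duality} and~\ref{lem:disjoint} apply. They give $t\ge\theta$ and scores $f_1,\dots,f_q$, with $q\ge V(\epsilon)/4$, whose caps $S_a=\{\phi_a\le\kappa t\}$ are disjoint. They also give letters $x_a\in\cN$ with $\phi_a(x_a)\le t$. In particular $q\le|\cN|$.

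\emph{The code.} Take a maximal subset of $[q]^n$ whose words differ pairwise in more than $\delta n$ positions. A Hamming ball of radius $\delta n$ has at most $2^nq^{\delta n}$ elements, and $\delta\log q\le2D$ for $E\le\frac12$. The size $N$ of the subset therefore satisfies
\[
\tfrac1n\log N\ge(1-\delta)\log q-1\ge\log V(\epsilon)-3-2D.
\]
A word $a^n$ of this subset is sent as $(x_{a_1},\dots,x_{a_n})$ and tested with
\[
\cD_{a^n}=\Big\{y^n:\sum_{k=1}^nf_{a_k}(y_k)\le4tn\Big\}.
\]

\emph{Missed identification.} By Markov's inequality and Proposition~\ref{prop:mgf}, the honest word is rejected with probability at most
\[
e^{-tn}\,e^{3tn/8}\le e^{-5nE/4}\le\lambda.
\]

\emph{Binding.} Fix any $z^n\in\cX^n$. Say that $z^n$ \emph{misses} $a^n$ at position $k$ if $\pi(z_k)\notin S_{a_k}$. Wherever two words differ, $z^n$ misses at least one of them, because the caps are disjoint. Hence all words, with at most one exception, are missed in more than $\delta n/2$ positions.

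Let $a^n$ be such a word. The values of $e^{-f_a/4}$ lie in an interval of length less than $1$, and $\TV(W_z,W_{\pi(z)})\le\sqrt2E\le t$. Proposition~\ref{prop:mgf} thus gives, for all $z\in\cX$,
\[
W_z(e^{-f_a/4})\le\exp\big[t-\tfrac18\phi_a(\pi(z))\big].
\]
All penalties are non-negative, and they exceed $\kappa t$ in the missed positions. By Markov's inequality,
\[
W_{z^n}(\cD_{a^n})\le\exp\Big[2tn-\frac{\delta n}2\cdot\frac{\kappa t}8\Big]=e^{-tn}\le\lambda.\qedhere
\]
\end{proof}

\subsection{From binding codes to commitment}\label{ssec:commit}
We use the protocol of \cite{CDBW:BC}, which conceals by privacy amplification \cite{BBCM}. Alice draws $I\in[N]$ uniformly and sends $u_I$ through the channel. She draws a uniformly random function $H:[N]\to\mathbb Z_K$ and announces $H$ and $m+H(I)$. She reveals by sending $m$ and $I$. Bob accepts if these agree with the announcement and $Y^n\in\cD_I$.

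\begin{theorem}\label{thm:commit}
Under the assumptions of Theorem~\ref{thm:code}, and after adjusting $c$ and $E_0$, there is an $(n,K,\lambda,\lambda,\lambda)$ commitment in which Bob sends nothing and
\[
\frac1n\log K\ge\log V\big(2^{c\Lambda^2}\sqrt E\big)-c\Lambda.
\]
\end{theorem}
\begin{proof}
Use the code of Theorem~\ref{thm:code}, with the notation of its proof. Soundness is immediate. Valid openings of two different messages use different indices. Given her input $z^n$, Alice's openings are independent of $Y^n$, and one of the two indices is accepted with probability at most $\lambda$. This proves binding.

For concealment we bound Bob's outputs by a fixed measure. Let $\cN_0$ be a $\delta/2$-net of size at most $(4/\delta)^D$. Let $Q_0$ and $Q_1$ be the uniform mixtures of $W(\cN_0)$ and $W(\cN)$. For $x\in\cN$, let $W_x^0$ be the minimum of the measure $W_x$ and a nearest output from $\cN_0$, and let $W_x^1=W_x-W_x^0$. Then
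\[
W_x^0\le|\cN_0|Q_0,\qquad W_x^1\le|\cN|Q_1,\qquad W_x^1(\cY)\le\delta.
\]
Expand the product $W_{u_i}$, and let $W_i'$ be the sum of the terms with at most $2\delta n$ factors of type $1$. By the Chernoff bound the other terms have total mass at most $e^{-\delta n/3}$. For small $E$ this is at most $\lambda^2\le\lambda/2$. Moreover $W_i'\le G\bar Q$, where
\[
\bar Q=\Big(\frac{Q_0+Q_1}2\Big)^{\otimes n},\qquad G=(2|\cN_0|)^n|\cN|^{2\delta n},
\]
and $\log G=O(n\Lambda)$.

Now we run the usual leftover hashing computation. Let $w_i=dW_i'/d\bar Q\le G$. For each $y^n$, a variance bound gives
\begin{multline*}
\sum_{b\in\mathbb Z_K}\EE_H\Big|\frac1N\sum_iw_i\Big(1_{\{H(i)=b\}}-\frac1K\Big)\Big|\\
\le\frac1N\Big(K\sum_iw_i^2\Big)^{1/2}\le\frac1N\Big(KG\sum_iw_i\Big)^{1/2}.
\end{multline*}
By Jensen's inequality the $\bar Q$-integral of the right-hand side is at most $\sqrt{KG/N}$. So the part of Bob's view that comes from the $W_i'$ is within $L^1$ distance $\sqrt{KG/N}$ of a measure that does not depend on $m$. Any two views are then within total variation distance $\sqrt{KG/N}+\lambda/2$. Taking $K=\max\{1,\lfloor\lambda^2N/(4G)\rfloor\}$ finishes the proof.
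\end{proof}

\section{Converse and capacity}\label{sec:converse}
The attack below replaces each input by a mixture that imitates it. Exact imitation is the reason for deleting redundant inputs in \cite{WNI}, and deliberately added noise is the basic attack on unfair channels \cite{DKS,CDN,BJMY}. The use of a guessed message is in the spirit of the reduction to key agreement in \cite{TW}. We place no restriction on the interaction. Concealment is used only for the transcript of an honest execution.

\begin{proposition}\label{prop:converse}
Let $0<\epsilon<\frac12$ and $s=(1-4\epsilon^2)^n$. Every binding $(n,N,\lambda_1,\lambda_2)$ DI code satisfies
\begin{equation}\label{eq:convN}
N\big[\alpha(s,\lambda_1)-\lambda_2\big]\le V(\epsilon)^n.
\end{equation}
Every $(n,K,\lambda_1,\lambda_2,\eta)$ commitment satisfies, for all $\xi>0$,
\begin{equation}\label{eq:convK}
\xi K\big[\alpha(s,\lambda_1+\eta+\xi)^2-\lambda_2\big]\le V(\epsilon)^n.
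\end{equation}
\end{proposition}
\begin{proof}
Let $v=V\nu$ be feasible in Definition~\ref{def:V}, where $\nu$ is a probability distribution. It suffices to prove both bounds with $V$ in place of $V(\epsilon)$. Replace $T_x$ by the distribution assigned to a nearby point of a finite $\epsilon$-net. This makes $x\mapsto T_x$ measurable, and
\begin{equation}\label{eq:T}
T_x\le V\nu,\qquad F(W_x,WT_x)\ge1-4\epsilon^2.
\end{equation}

\emph{Binding codes.} Let $T_i^n$ be the product of the $T_x$ over the letters of $u_i$. By (F2), the average of $W_{z^n}(\cD_i)$ under $T_i^n$ is at least $\alpha(s,\lambda_1)$. The set $S_i=\{z^n:W_{z^n}(\cD_i)>\lambda_2\}$ therefore satisfies
\[
\alpha(s,\lambda_1)-\lambda_2\le T_i^n(S_i)\le V^n\nu^{\otimes n}(S_i).
\]
The sets $S_i$ are disjoint. Summing over $i$ gives Equation~\eqref{eq:convN}.

\emph{Commitments.} Let $\sA$ consist of a uniform message $M$ and Alice's randomness. Consider three experiments with an honest Bob. In each, Alice runs her honest program from $\sA$, and it proposes channel inputs $X_1,\dots,X_n$. The input $Z_k$ actually sent is
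\begin{itemize}
\item $X_k$ itself, under $P_0$;
\item a fresh sample of $T_{X_k}$, under $P_1$;
\item a fresh sample of $\nu$, under $P_\nu$.
\end{itemize}
The laws of $(\sA,\sB)$ under $P_0$ and $P_1$ are built from the same kernels, except in the $n$ channel uses. In each of these, the two kernels have fidelity at least $1-4\epsilon^2$ for every history. By induction over the steps, the two laws have fidelity at least $s$.

Two independent parties remain independent conditionally on all the messages they have exchanged \cite{Maurer}. Under $P_1$, count the channel as part of Bob and $Z^n$ among the messages. Under $P_\nu$, count also the source of $Z^n$ as part of Bob. This shows:
\begin{itemize}
\item under $P_1$, $\sA$ and $\sB$ are independent given $(Z^n,\tau)$;
\item under $P_\nu$, $\sA$ and $Z^n$ are independent given $\tau$.
\end{itemize}

The cheating Alice acts as in $P_1$. She then draws $\sA'$, with message $M'$, from the $P_1$-conditional law of $\sA$ given $(Z^n,\tau)$. She outputs the honest openings computed from $(\sA,\tau)$ and from $(\sA',\tau)$. Adjoin $\sA'$ to $P_\nu$ by the same kernel. Equation~\eqref{eq:T} gives $P_1\le V^nP_\nu$ on all these variables.

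Define a list of messages, of size at most $\xi K$, by
\[
\cL(\tau)=\big\{m:P_\nu(M'=m\,|\,\tau)>1/(\xi K)\big\}.
\]
Under $P_\nu$, the messages $M$ and $M'$ are independent given $\tau$. Hence
\begin{equation}\label{eq:collision}
P_1\big(M=M'\notin\cL(\tau)\big)\le\frac{V^n}{\xi K}.
\end{equation}
Comparing the law of $\tau$ for each message with its law for one fixed message, concealment gives $P_0(M\in\cL(\tau))\le\eta+\xi$.

Let $\cG$ be the set of pairs $(\sA,\sB)$ for which Bob accepts the honest opening and $M\notin\cL(\tau)$. Then $P_0(\cG^c)\le\lambda_1+\eta+\xi$, and (F2) gives
\[
P_1(\cG)\ge\alpha(s,\lambda_1+\eta+\xi).
\]
Under $P_1$, given $(Z^n,\sB)$, the variables $\sA$ and $\sA'$ are independent and identically distributed. By Jensen's inequality, $(\sA,\sB)$ and $(\sA',\sB)$ both lie in $\cG$ with probability at least $P_1(\cG)^2$. Removing the event in Equation~\eqref{eq:collision} leaves two accepted openings of different messages. Therefore
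\[
\lambda_2\ge P_1(\cG)^2-\frac{V^n}{\xi K},
\]
which gives Equation~\eqref{eq:convK}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $W$ be finite-dimensional and $\lambda_1,\lambda_2,\eta>0$. If $\lambda_1+\lambda_2<1$, then
\[
\liminf_{n\to\infty}\frac{\log N^*}{n\log n}=\frac{\underline d_C(W)}2,\quad
\limsup_{n\to\infty}\frac{\log N^*}{n\log n}=\frac{\overline d_C(W)}2.
\]
The same holds for $K^*$ if $\lambda_1+\eta+\sqrt{\lambda_2}<1$. In particular,
\[
\dot C_{\rm bDI}(W)=\dot C_{\rm BC}(W)=\tfrac12\underline d_C(W).
\]
\end{theorem}
\begin{proof}
Fix $\lambda<\frac12$ below all the error parameters. Theorems~\ref{thm:code} and~\ref{thm:commit} bound $\frac1n\log N^*$ and $\frac1n\log K^*$ from below by $\log V(\epsilon_n)-O(\log\log n)$, for a sequence $\epsilon_n=n^{-1/2+o(1)}$.

For the converse take $\epsilon'_n=\xi/\sqrt{8n}$, so that $\sqrt{1-s^2}\le\xi$. For a small fixed $\xi$, the brackets in Equations~\eqref{eq:convN} and~\eqref{eq:convK} are bounded below by positive constants. Hence $\log N^*$ and $\log K^*$ are at most $n\log V(\epsilon'_n)+O(1)$.

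For both sequences, the ratio of the logarithms of consecutive terms tends to $1$. Since $V$ is monotone, the lower and upper limits of $\log V(\epsilon)/\log(1/\epsilon)$ along either sequence are $\underline d_C$ and $\overline d_C$. The claim follows.
\end{proof}

\section{Special examples}\label{sec:examples}

\subsection{Finite outputs and polytope approximation}
Let $V_{\rm poly}(\epsilon)$ be the least size of a set $S\subset\cX$ such that every $W_x$ is within distance $\epsilon$ of $\operatorname{conv}W(S)$. For finite outputs, fractional weights gain only a logarithmic factor. Random sampling was used for polytope approximation in a similar way in \cite{Naszodi}.

\begin{proposition}\label{prop:poly}
If $W(\cX)$ lies in an affine space of dimension $k<\infty$, then $V(\epsilon)\le V_{\rm poly}(\epsilon)$ and
\[
V_{\rm poly}(4\epsilon)\le c_kV(\epsilon)\log\big(2V(\epsilon)\big),
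\]
with $c_k$ depending only on $k$. Hence $V_{\rm poly}$ may replace $V$ in the definitions of $\underline d_C$ and $\overline d_C$.
\end{proposition}
\begin{proof}
The first bound is immediate. For the second, take a feasible $v$ of total weight $V\le2V(\epsilon)$. By the $\varepsilon$-net theorem for half-spaces \cite{HW}, the support of $v$ contains a set $S$ of size $O_k(V\log2V)$ whose image meets every open half-space of $v$-weight at least $\frac12$. Put $\cS=\operatorname{conv}W(S)$ and $\cK=\operatorname{conv}W(\operatorname{supp}v)$.

For a linear functional $g$, the half-space $\{g>\max_\cS g\}$ has weight below $\frac12$. So every distribution $T\le v$ satisfies
\[
g(WT)\le\tfrac12\max_\cK g+\tfrac12\max_\cS g.
\]
As this holds for all $g$, we have $WT\in\frac12\cK+\frac12\cS$. Let $\Delta=\sup_xh(W_x,\cS)$. Joint convexity gives $h(WT,\cS)\le\Delta/\sqrt2$. Thus $\Delta\le\epsilon+\Delta/\sqrt2$, and $\Delta\le4\epsilon$.
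\end{proof}

Suppose now that all transition probabilities are bounded away from zero, so that $h$ is equivalent to the Euclidean distance. A convex body in $\RR^k$ is approximated within $\epsilon$ by an inscribed polytope with $O(\epsilon^{-(k-1)/2})$ vertices \cite{BI}. This order is optimal if the boundary is $C^3$ with positive curvature \cite{Schneider}. By Carath\'eodory's theorem we may take the vertices in $W(\cX)$, at the cost of constant factors. We obtain the following.

\begin{corollary}\label{cor:body}
Let $\cY$ be finite and $\inf_{x,y}W_x(y)>0$. If the closed convex hull of $W(\cX)$ has dimension $k\ge1$, then
\[
\dot C_{\rm BC}(W)\le\frac{k-1}4\le\frac{|\cY|-2}4.
\]
The first inequality is an equality if the hull has a $C^3$ relative boundary of positive curvature.
\end{corollary}

Every channel with binary output has $V(\epsilon)\le2$, since the hull is a segment. For such channels Proposition~\ref{prop:converse} limits both tasks to $O(n)$ bits. This covers the Bernoulli channel and all its restrictions.

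\subsection{One-parameter channels}
Lower bounds on $V$ come from the following observation.

\begin{lemma}\label{lem:bump}
Let $\cX\subset\RR$ and $a,b,r>0$. Suppose that for each $x\in\cX$ there is a function $g_x$ such that, for all $z\in\cX$,
\[
W_z(g_x^2)\le b^2,\qquad W_z(g_x)\ge W_x(g_x)=0,
\]
and $W_z(g_x)\ge a$ if $|z-x|\ge r$. Then $V(a/(6b))$ is at least half the size of any $2r$-separated subset of $\cX$.
\end{lemma}
\begin{proof}
If $h(W_x,WT_x)\le a/(6b)$, the Cauchy--Schwarz inequality gives
\[
(WT_x)(g_x)\le2\sqrt2\,b\,h(W_x,WT_x)\le a/2.
\]
By Markov's inequality $T_x$, and hence $v$, gives weight at least $\frac12$ to $(x-r,x+r)$. For a $2r$-separated set these intervals are disjoint.
\end{proof}

\begin{proposition}\label{prop:examples}
The capacities $\dot C_{\rm bDI}=\dot C_{\rm BC}$ have the following values.
\begin{enumerate}
\item Let $W_x$ be Gaussian with mean $x$ and unit variance, Poisson with mean $x$, or binomial with $k\ge2$ trials and success probability $x$. If $\cX$ is a compact subset of $\RR$, $(0,\infty)$ or $(0,1)$ respectively, the capacity is $\frac14\underline d_M(\cX)$.
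\item For the Poisson channel with $\cX=[0,A]$ it is $\frac14$.
\item For $W_x(dy)=\frac12e^{-|y-x|}dy$ and $\cX=[0,1]$ it is $\frac13$.
\item For $W_x$ uniform on $[x,x+1]$ and $\cX=[0,1]$ it is $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
All these channels are H\"older continuous, hence finite-dimensional. For upper bounds on $V$, we write $x$ as the mean of its two neighbours in a grid. Let $\zeta$ be the resulting centred random displacement, $\zeta'$ an independent copy, and $\bar Q=\EE W_{x+\zeta}$. We use $2h^2(W_x,\bar Q)\le\chi^2(\bar Q\|W_x)$.

1) Cover $\cX$ by closed intervals of length $r$, and keep the least and greatest point of $\cX$ in each. In the three cases, $1+\chi^2(\bar Q\|W_x)$ equals
\[
\EE e^{\zeta\zeta'},\qquad\EE e^{\zeta\zeta'/x},\qquad\EE\Big(1+\frac{\zeta\zeta'}{x(1-x)}\Big)^k.
\]
Since $\EE\zeta\zeta'=0$, the distance is $O(r^2)$. Conversely, take for $g_x(y)$ the respective polynomial
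\begin{gather*}
(y-x)^2-1,\qquad y(y-1)-2xy+x^2,\\
\frac{y(y-1)}{k(k-1)}-\frac{2xy}k+x^2.
\end{gather*}
Then $W_z(g_x)=(z-x)^2$, and Lemma~\ref{lem:bump} applies with $a=r^2$ and $b=O(1)$. Hence $\underline d_C=\frac12\underline d_M(\cX)$.

2) The lower bound is unchanged. For the upper bound use the $O(\epsilon^{-1/2})$ grid points $\epsilon j^2\le A$, $j\ge0$, together with $A$. If $x\ge\epsilon$, then $|\zeta\zeta'|/x\le9\epsilon$, so $\chi^2=O(\epsilon^2)$. If $x<\epsilon$, both $W_x$ and $\bar Q$ are within total variation distance $\epsilon^2$ of the Bernoulli law of mean $x$. In both cases $h=O(\epsilon)$, so $V(\epsilon)=\Theta(\epsilon^{-1/2})$.

3) Take a grid of mesh $r$. The ratio $d\bar Q/dW_x$ is $1+O(r)$ on the grid interval containing $x$, which has probability $O(r)$. Elsewhere it is $\EE e^{\pm\zeta}=1+O(r^2)$. Thus $h=O(r^{3/2})$.

Conversely, fix a smooth $\psi:\RR\to[0,1]$ with $\psi(0)=0$ and $\psi=1$ outside $(-1,1)$. Put $\psi_x(y)=\psi((y-x)/r)$ and $g_x=\psi_x-\psi_x''$. Integrating by parts twice gives $W_z(g_x)=\psi_x(z)$. Lemma~\ref{lem:bump} applies with $a=1$ and $b=O(r^{-3/2})$. Hence $V(\epsilon)=\Theta(\epsilon^{-2/3})$.

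4) Here $h^2(W_x,W_z)=|x-z|$, so $V(\epsilon)=O(\epsilon^{-2})$. Conversely,
\[
F(W_x,WT)^2\le(WT)([x,x+1])=1-\EE_{Z\sim T}|Z-x|.
\]
A feasible $v$ therefore gives weight at least $\frac12$ to $(x-4\epsilon^2,x+4\epsilon^2)$ for every $x$. Hence $V(\epsilon)=\Theta(\epsilon^{-2})$.
\end{proof}

For the binomial channels in part 1, the capacity equals the rate $d_M/4$ of the typicality-based DI codes of \cite{CDBW:dim}. Against a dishonest sender that rate cannot be improved. With two trials and Cantor sets of inputs, every value in $[0,\frac14]$ occurs for a channel with three output letters.

\subsection{Classical-quantum channels}
Let $W_x$ now be density operators on a finite-dimensional Hilbert space $\cH$. Put $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ and $\rho(f)=\operatorname{Tr}\rho f$, and define $h$, $V$ and $\underline d_C$ as before. Equation~\eqref{eq:finite_dim} holds automatically, since $h^2$ is at most the trace distance. Decoding sets become measurement operators. Alice and the noiseless link remain classical, while Bob may apply any quantum operation. For finite input alphabets and linear rates this problem was studied in \cite{WNI,HWarsi}.

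Bob's tests for two openings need not be jointly measurable. We therefore use the customary sum form of binding. After any commit phase, let Alice prepare two openings, either of which may be an abort, and which never name the same message. We require their acceptance probabilities to sum to at most $1+\lambda_2$.

\begin{theorem}\label{thm:cq}
Every classical-quantum channel with finite-dimensional output has
\[
\dot C_{\rm bDI}(W)=\dot C_{\rm BC}(W)=\tfrac12\underline d_C(W).
\]
Proposition~\ref{prop:poly} also holds for these channels.
\end{theorem}
\begin{proof}
Facts (F1)--(F3) hold with the trace distance, and with $w$ ranging over positive definite operators \cite{Watrous,Alberti}. A score is now a Hermitian $f$ with $\|f\|\le1$ that satisfies the inequality of Definition~\ref{def:score}. Scores form a convex set because $f\mapsto f^2$ is operator convex. The map $w\mapsto w^{-1}$ is also operator convex, so the minimax step of Lemma~\ref{lem:duality} is valid. The later steps of that lemma, and Proposition~\ref{prop:mgf}, concern functions of a single operator. They follow by applying the scalar argument to its spectral distribution. Lemma~\ref{lem:disjoint} and Proposition~\ref{prop:poly} need no change.

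In Theorem~\ref{thm:code}, Bob measures $f_{a_k}$ on the $k$th output and adds the outcomes. The outcomes are independent, so the error analysis is the same. The protocol of Section~\ref{ssec:commit} is binding in the sum form, because for each $z^n$ at most one index is accepted with probability above $\lambda$. Bob's min-entropy for $I$ is at least $\log N-n\log\dim\cH$. By the quantum leftover hash lemma \cite{TSSR}, his views for two messages are within trace distance $\sqrt{K(\dim\cH)^n/N}$. Concealment thus costs $O(n)$ bits.

The proof of Equation~\eqref{eq:convN} is unchanged. For commitments, the joint state of $(\sA,\tau)$ and Bob's memory is block diagonal in the classical variables, and the fidelity is additive over the blocks. Each channel use appends $W_x$ or $WT_x$ within a block, and no other step decreases the fidelity. So it is again at least $s$. Under $P_1$, Bob's state given $(Z^n,\tau)$ does not depend on $\sA$. Equation~\eqref{eq:collision} involves only classical variables and is unaffected.

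Let Alice's first opening be that of $\sA$. Let her second be that of $\sA'$, or an abort if $M'=M$. They are accepted with probabilities at least $P_1(\cG)$ and $P_1(\cG)-V^n/(\xi K)$. Hence
\[
\xi K\big[2\alpha(s,\lambda_1+\eta+\xi)-1-\lambda_2\big]\le V(\epsilon)^n.
\]
For $2\lambda_1+2\eta+\lambda_2<1$, the proof of Theorem~\ref{thm:main} now applies.
\end{proof}

If all outputs are pure, then $F(W_x,WT)^2=\sum_zT(z)F(W_x,W_z)^2$. A feasible $v$ then gives weight at least $\frac12$ to the open ball of radius $2\epsilon$ about every output. Hence $V(\epsilon)\ge\frac12\Gamma(4\epsilon)$ and $\underline d_C=\underline d_M$. For example, the channel that prepares an arbitrary pure qubit state has capacity $1$. If it is followed by partial depolarisation of any strength, the hull is a three-dimensional ball of full-rank states. The argument of Corollary~\ref{cor:body} then gives capacity $\frac12$.

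\section{Rate-reliability tradeoff}\label{sec:RR}
We return to classical channels and let the errors depend on $n$. For ordinary DI this tradeoff was studied in \cite{CDBW:RR,CDBW:Bern}. Set all error parameters equal to $\lambda=e^{-nE}$, and let $R$ denote either $\frac1n\log N^*$ or $\frac1n\log K^*$.

\begin{theorem}\label{thm:RR}
There are $c,E_0>0$, depending only on $D$, such that for all $n$ and $\lambda\le2^{-10}$ with $E\le E_0$,
\[
\log V\big(2^{c\Lambda^2}\sqrt E\big)-c\Lambda\le R\le\log V\big(\sqrt E/8\big)+3E.
\]
\end{theorem}
\begin{proof}
The lower bound is given by Theorems~\ref{thm:code} and~\ref{thm:commit}. For the upper bound, take $\epsilon=\sqrt E/8$ and $\xi=\lambda$ in Proposition~\ref{prop:converse}. Then $s\ge e^{-8n\epsilon^2}=\lambda^{1/8}$, and
\[
\alpha(s,\lambda)\ge\alpha(s,3\lambda)\ge\big(\lambda^{1/8}-\sqrt{3\lambda}\big)^2\ge\tfrac14\lambda^{1/4}.
\]
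Since $\lambda^{1/2}/16\ge2\lambda$, both brackets in that proposition are at least $\lambda$. So $N^*$ and $K^*$ are at most $V(\epsilon)^n/\lambda^2$.
\end{proof}

If $d_C$ exists, it follows that
\[
R=\Big(\frac{d_C}2+o(1)\Big)\log\frac1E\qquad\text{as }E\to0,
\]
uniformly in $n$. This ranges from fixed errors to small constant exponents. If $V(\epsilon)=\Theta(\epsilon^{-d_C})$, as for the channels of Table~\ref{tab:examples}, then for fixed $\lambda\le2^{-10}$,
\[
\log K^*=\frac{d_C}2\,n\log n+O\big(n(\log\log n)^2\big),
\]
and likewise for $\log N^*$.

\section{Conclusions and discussion}\label{sec:conclusions}
We have determined the linearithmic capacities of binding DI and of commitment for all finite-dimensional memoryless channels, and for classical-quantum channels with finite-dimensional output. Both equal $\frac12\underline d_C(W)$. In this scale, therefore, a binding DI code followed by hashing is an optimal commitment protocol, and interaction brings no gain.

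The bounds for ordinary DI count the outputs that can be told apart. Against a dishonest sender, one must count the outputs needed to span the others by mixing. This is a quantitative form of the removal of redundant inputs in \cite{WNI}. It also explains why the universal value $\frac12$ found in \cite{CDBW:Bern} does not carry over. One continuous curve of outputs guarantees a positive DI capacity, whereas binding depends on how the image bends away from its own convex hull.

Our results have three limits. They do not identify the term of order $n$, which for DMCs is the whole answer. They constrain the inputs letter by letter, so block cost constraints on unbounded alphabets are not covered. Finally, the quantum theorem assumes classical inputs, and says nothing about a sender who can entangle different channel uses.

\end{document}
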